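\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\der{\partial}
\def\g{\gamma}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\ggu{\mathfrak{u}}
\def\hggu{\widehat{\mathfrak{u}}}
\def\CC{{\cal C}}
\def\CF{{\cal F}}
\def\CG{{\cal G}}
\def\ad{{\rm ad}}
\def\Der{{\rm Der}}

\begin{document}

\title{An isomorphism criterion for all ideal sections of the Lie algebras of triangular derivations, and embeddings of their factor algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bavula determined when two factor algebras of the Lie algebras $\ggu_n$ of triangular polynomial derivations are isomorphic. We solve the isomorphism problem for all the sections $I/J$, where $J\subseteq I$ are arbitrary ideals of $\ggu_n$, of the union $\ggu_\infty$ or of its completion $\hggu_\infty$. Two non-abelian sections are isomorphic iff they are elementarily equivalent as Lie rings, and a complete invariant is given explicitly. The criterion for factor algebras is strengthened as well: they are distinguished by their finite dimensional subalgebras, and a monomorphism between two of them of the same derived length is an isomorphism. For every non-abelian section, the least rank of a faithful realization by derivations is computed. This gives the least $m$ such that $\ggu_n/I$ embeds into $\ggu_m$.

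$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item The sections of the Lie algebra $\ggu_n$ and their types.
\item Classification of the sections of the Lie algebras $\ggu_n$.
\item The factor algebras of $\ggu_n$ are determined by their finite dimensional subalgebras.
\item The least rank of a section and embeddings into $\ggu_m$.
\item The sections of the Lie algebras $\ggu_\infty$ and $\hggu_\infty$.
\end{enumerate}
\end{abstract}

\section{Introduction}

The following notation is fixed for the whole paper. The ground field $K$ has characteristic zero and $K^*=K\setminus\{0\}$; $P_n=K[x_1,\ldots,x_n]$, $P_0=K$ and $P_\infty=\bigcup_nP_n$; $\der_l=\der/\der x_l$; and
$$\ggu_n=\bigoplus_{l=1}^nP_{l-1}\der_l,\qquad \ggu_\infty=\bigoplus_{l\geq1}P_{l-1}\der_l,\qquad \hggu_\infty=\prod_{l\geq1}P_{l-1}\der_l$$
are the Lie algebras of triangular derivations. The derived series of a Lie algebra $\CG$ is written $\CG=\CG_{(0)}\supseteq\CG_{(1)}\supseteq\cdots$. A {\em section} of $\CG$ is a Lie algebra $I/J$ where $J\subseteq I$ are ideals of $\CG$.

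We put $\N=\{0,1,\ldots\}$ and pad multi-indices with zeros, so that $\N^0=\{0\}\subset\N^1\subset\cdots\subset\N^\infty=\bigcup_n\N^n$, and similarly for $\Z^\infty$. The standard basis is $e_1,e_2,\ldots$, and $|\alpha|=\sum\alpha_l$. We write $\alpha<\beta$ if $\alpha_l<\beta_l$ for the largest $l$ with $\alpha_l\neq\beta_l$. This is a translation invariant total order on $\Z^\infty$, and leading monomials refer to it. For $\alpha,\beta\in\N^\infty$, we write $\alpha\preceq\beta$ if $x^\alpha$ divides $x^\beta$. For $\g\in\N^\infty$, let
$$W_\g:=\bigoplus_{\delta\in\N^\infty,\ \delta<\g}Kx^\delta,\qquad k(\g):=\min\{k\geq0\,|\,W_\g\subseteq P_k\}.$$
In particular, $W_0=0$ and $W_{e_l}=P_{l-1}$.

Bavula \cite{B1} listed the ideals of $\ggu_n$ and gave an isomorphism criterion for the factor algebras $\ggu_n/I$ (Theorem 5.1 and Corollary 5.2, \cite{B1}). He then found the automorphism group of $\ggu_n$ \cite{B2} and proved that all monomorphisms $\ggu_n\to\ggu_n$ are bijective \cite{B3}. The central series of the analogous Lie rings and groups over integral domains are studied in \cite{AGN}. We have not found an isomorphism criterion for the ideals of $\ggu_n$, or for its general sections, in the literature.

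Abelian sections are classified by their dimension. It follows from the list of ideals that the non-abelian sections of $\ggu_n$ are the Lie algebras
\begin{equation}\label{Sdef}
S(i,j;\nu,\g)=W_\nu\der_i\oplus\bigoplus_{i<l<j}P_{l-1}\der_l\oplus(P_{j-1}/W_\g)\der_j,
\end{equation}
where $1\leq i<j\leq n$, $\nu\in\N^\infty$, $0<\nu\leq e_i$ and $\g\in\N^{j-1}$. The factor algebras are those with $i=1$.

\begin{itemize}
\item (Theorem \ref{main}) {\em The Lie algebras $S(i,j;\nu,\g)$ and $S(i',j';\nu',\g')$ are isomorphic iff they are elementarily equivalent as Lie rings iff $\nu=\nu'$ and one of the following conditions holds, where $k=k(\nu)$:}

(a) {\em $j\geq i+2$, $(i,j)=(i',j')$, and $\g_l=\g_l'$ for $l\leq j-2$;}

(b) {\em $j=i+1$, $j'=i'+1$, $\min\{i,k+2\}=\min\{i',k+2\}$, and $\g_l=\g_l'$ for $l\leq k$.}

\item (Theorem \ref{inf}) {\em All the ideals of $\hggu_\infty$ are closed. The nonzero ideals of $\ggu_\infty$ and $\hggu_\infty$ have pairwise distinct first-order theories. Every other section of these two algebras is a section of some $\ggu_n$.}
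\end{itemize}

For $i=i'=1$, the isomorphism statement is the criterion of \cite{B1}. The proof there rests on the fact that the ideals of a factor algebra form a chain, which fails for sections with $i>1$. We use instead the finite chain of spaces $\{p\,|\,pq\in W_\g\}$, $q\neq0$. It determines $\g$, and its finiteness makes it visible to first-order sentences.

For factor algebras, the hypothesis that an isomorphism exists can be weakened in a second way. Each non-abelian factor algebra is isomorphic to exactly one of the algebras
$$L_n(\alpha):=\ggu_n/W_\alpha\der_n=S(1,n;e_1,\alpha),\qquad n\geq2,\ \alpha\in\N^{n-2}.$$
Here $n$ is the derived length. In the notation of \cite{B1}, $W_\alpha\der_n=I_\lambda$ with $\lambda=\alpha_{n-2}\omega^{n-3}+\cdots+\alpha_2\omega+\alpha_1$.

\begin{itemize}
\item (Theorem \ref{rigid}) {\em If every finite dimensional subalgebra of $L_n(\alpha)$ embeds into $L_n(\beta)$ then $\alpha=\beta$. Every monomorphism $L_n(\alpha)\to L_n(\beta)$ is an isomorphism.}

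\item (Corollary \ref{emb}) {\em The Lie algebra $L_n(\alpha)$ embeds into $\ggu_m$ iff it embeds into the Lie algebra of polynomial, rational or formal vector fields in $m$ variables iff}
$$m\geq 2+\sum_{l=1}^{n-2}(\alpha_1+1)(\alpha_2+1)\cdots(\alpha_l+1).$$
\end{itemize}

The case $\alpha=\beta=0$ of the first result is the theorem of \cite{B3}. The second is deduced from a formula for the least rank of an arbitrary non-abelian section (Theorem \ref{rank}). For comparison, Makedonskyi and Petravchuk \cite{MP} proved that a nilpotent Lie algebra of derivations of rank $m$ has derived length at most $m$. This gives $m\geq n$, which is sharp only for $\alpha=0$.

These results decide whether $L_n(\alpha)$ embeds into $L_m(\beta)$ whenever $n\geq m$, or $\alpha=0$, or $\beta=0$. In the remaining cases we obtain a necessary condition and a sufficient one, but no criterion.

\section{The sections of the Lie algebra $\ggu_n$ and their types}

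In this section, each non-abelian section is brought to a normal form, called its type (Lemma \ref{normal}). Then the chains that will separate the types are described (Lemma \ref{colon}). The following known facts are used.

\begin{theorem}\label{known}
{\rm (Theorem 3.3, Theorem 4.2 and Proposition 2.1.(4), \cite{B1})}
\begin{enumerate}
\item The nonzero ideals of $\ggu_n$ are the spaces $W_\nu\der_i\oplus\bigoplus_{i<l\leq n}P_{l-1}\der_l$ where $1\leq i\leq n$ and $0<\nu\leq e_i$. In particular, they form a chain.
\item Finitely generated subalgebras of $\ggu_n$ are finite dimensional and nilpotent.
\item The elements of $\ggu_n$ are locally nilpotent derivations of $P_n$.
\end{enumerate}
\end{theorem}

Let $J\subsetneq I$ be ideals of $\ggu_n$. Write $I$ as in statement 1, and write $J=W_\g\der_j\oplus\bigoplus_{j<l\leq n}P_{l-1}\der_l$ with $\g\in\N^{j-1}$. Then $i\leq j$. If $i=j$ then $I/J$ is abelian. If $i<j$ then $I/J$ is the algebra (\ref{Sdef}), which does not depend on $n$. We call the summand of (\ref{Sdef}) that involves $\der_l$ the {\em $l$'th layer}. The bracket is given by
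\begin{equation}\label{br}
[p\der_l,q\der_r]=p\,\der_l(q)\,\der_r\quad\mbox{for } l\leq r,
\end{equation}
and it is zero for $l=r$.

{\bf Elementary equivalence}. We write $\CG\equiv\CG'$ if $\CG$ and $\CG'$ satisfy the same first-order sentences in the language $(+,-,0,[\cdot,\cdot])$ of Lie rings. Isomorphic Lie rings are elementarily equivalent.

\begin{lemma}\label{derived}
Let $S=S(i,j;\nu,\g)$.
\begin{enumerate}
\item The ideal $S_{(t)}$ is the sum of the layers with $l\geq i+t$. So, $S$ has derived length $j-i+1$. Every element of $S_{(t+1)}$ is a single bracket of two elements of $S_{(t)}$.
\item If $S'$ is also of the form (\ref{Sdef}) and $S\equiv S'$ then $S_{(t)}\equiv S'_{(t)}$ and $S/S_{(t)}\equiv S'/S'_{(t)}$ for all $t$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. For $i\leq l<j$, the element $\der_l$ lies in $S$, and $\ad(\der_l)$ maps each later layer onto itself. Now use (\ref{br}) and induction on $t$.

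2. By statement 1, one formula defines the $t$'th derived ideal in all the algebras (\ref{Sdef}). $\Box$

\medskip

{\it Definition}. Let $k=k(\nu)$ and $i_0=\min\{i,k+2\}$. The {\em type} of the section $S(i,j;\nu,\g)$ is the quadruple
$$\begin{cases}
(i,j;\nu,(\g_1,\ldots,\g_{j-2}))&\text{if }j\geq i+2,\\
(i_0,i_0+1;\nu,(\g_1,\ldots,\g_k))&\text{if }j=i+1.
\end{cases}$$
Notice that $k\leq i-1$ and $1\in W_\nu$. If $k\geq1$ then $\nu>e_k$, and so
\begin{equation}\label{inV}
P_{k-1}+Kx_k\subseteq W_\nu\subseteq P_k.
\end{equation}

\begin{lemma}\label{normal}
A section of type $T$ is isomorphic to $S(T)$.
\end{lemma}

{\it Proof}. The algebra (\ref{Sdef}) is the semidirect product of a subalgebra of $\ggu_{j-1}$ and its module $P_{j-1}/W_\g$. Put $c=\g_{j-1}$ and $\g'=\g-ce_{j-1}$. The surjection $\der_{j-1}^c:P_{j-1}\to P_{j-1}$ commutes with $\ggu_{j-1}$ (this is the map used in Lemma 5.3, \cite{B1}). The preimage of $W_{\g'}$ is
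$$\sum_{t<c}P_{j-2}x_{j-1}^t+W_{\g'}x_{j-1}^c=W_\g.$$
Hence $P_{j-1}/W_\g\simeq P_{j-1}/W_{\g'}$, and we may assume that $\g\in\N^{j-2}$. This settles the case $j\geq i+2$.

Let $j=i+1$. Write $\g=\overline{\g}+\g''$ where $\overline{\g}=(\g_1,\ldots,\g_k)$, and let $\mu$ run through the multi-indices supported on $\{k+1,\ldots,i-1\}$. Then
$$P_i=\bigoplus_\mu x^\mu P_k[x_i],\qquad W_\g=\Big(\bigoplus_{\mu<\g''}x^\mu P_k\Big)\oplus x^{\g''}W_{\overline{\g}}.$$
Each summand of $P_i$ is a $W_\nu\der_i$-module isomorphic to $P_k[x_i]$, and $\der_i$ induces an isomorphism $P_k[x_i]/P_k\simeq P_k[x_i]$. Therefore, $P_i/W_\g$ is the direct sum of $P_k[x_i]/W_{\overline{\g}}$ and of copies of $P_k[x_i]$. There are no such copies if $i=k+1$, and countably infinitely many if $i\geq k+2$. After renaming $x_i$, this description depends only on the type. $\Box$

\medskip

{\bf The chain $\CC_\g$}. For $\g\in\N^\infty$ and $q\in P_\infty$, put
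$$(W_\g:q):=\{p\in P_\infty\,|\,pq\in W_\g\},\qquad \CC_\g:=\{W_\delta\,|\,\delta\preceq\g\}.$$
The set $\CC_\g$ is a chain with $\prod_l(\g_l+1)$ members. Subalgebras of $P_\infty$ are assumed to contain $1$.

\begin{lemma}\label{colon}
\begin{enumerate}
\item $(W_\g:q)\in\CC_\g$ for all $q\neq0$, and $(W_\g:x^{\g-\delta})=W_\delta$ for all $\delta\preceq\g$.
\item Let $0\neq\delta\preceq\g$, and let $l$ be the largest index with $\delta_l\neq0$. Either $\delta=e_l$ and $W_\delta=P_{l-1}$, or else $x_l\in W_\delta$ and $x_l^s\notin W_\delta$ for all $s>|\g|$.
\item The multi-index $\g$ is determined by the following data: the number of members of $\CC_\g$, the positions in $\CC_\g$ of the members that are subalgebras, and the transcendence degrees of these subalgebras.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Let $x^\pi$ and $x^\mu$ be the leading monomials of nonzero polynomials $p$ and $q$. Then $pq\in W_\g$ iff $\pi<\g-\mu$. If $\g-\mu\in\N^\infty$, this says that $(W_\g:q)=W_{\g-\mu}$.

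Otherwise, let $l$ be the largest index with $\g_l<\mu_l$. Let $\delta$ be obtained from $\g-\mu$ by replacing its first $l$ coordinates by zeros. Then $\delta\preceq\g$. Each of the conditions $\pi<\g-\mu$ and $\pi<\delta$ means that $\pi$ differs from $\delta$ at some index $>l$ and is smaller at the last such index. So, $(W_\g:q)=W_\delta$.

2. If $\delta\neq e_l$ then $e_l<\delta<se_l$.

3. By statement 2, the subalgebras in $\CC_\g$ are $P_{l_1-1}\subset\cdots\subset P_{l_r-1}$, where $l_1<\cdots<l_r$ are the indices with $\g_l\neq0$. So, the data give these indices. The number of members strictly below $P_{l_t-1}$ is $c_t=\prod_{l<l_t}(\g_l+1)$. Let $c_{r+1}$ be the total number of members. Then $\g_{l_t}+1=c_{t+1}/c_t$ for $t=1,\ldots,r$. $\Box$

\section{Classification of the sections of the Lie algebras $\ggu_n$}

In this section, the type is shown to be a complete invariant (Theorem \ref{main}). The metabelian sections are treated first (Proposition \ref{meta}), and the general case is reduced to them. Two ground fields $K$ and $K'$ of characteristic zero are allowed.

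\begin{theorem}\label{main}
Let $S$ and $S'$ be non-abelian sections of $\ggu_n$ over $K$ and of $\ggu_m$ over $K'$, respectively.
\begin{enumerate}
\item If $S\equiv S'$ then $S$ and $S'$ have the same type.
\item Let $K=K'$. Then $S$ and $S'$ are isomorphic Lie $K$-algebras iff $S\equiv S'$ iff they have the same type.
\item $S$ and $S'$ are isomorphic Lie rings iff they have the same type and $K\simeq K'$.
\end{enumerate}
\end{theorem}

{\it Example}. The non-abelian ideals of a given $\ggu_n$ are pairwise non-isomorphic, and an ideal of derived length at least 3 determines $n$. On the other hand, the ideals $P_1\der_{n-1}+P_{n-1}\der_n$ of the algebras $\ggu_n$, $n\geq4$, are all isomorphic, but they are not isomorphic to the ideal $P_1\der_2+P_2\der_3$ of $\ggu_3$.

\begin{proposition}\label{meta}
Let $S$ and $S'$ be as in Theorem \ref{main} and of derived length 2. If $S\equiv S'$ then they have the same type. If they are isomorphic Lie rings then $K\simeq K'$.
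\end{proposition}

{\it Proof}. By Lemma \ref{normal}, we may assume that $S=S(i,i+1;\nu,\g)$ where $k=k(\nu)$, $\g\in\N^k$ and $i\in\{k+1,k+2\}$. We make the same assumption on $S'$ and denote its data by primes. Put
$$V=W_\nu,\qquad R=P_{i-1},\qquad y=x_i,\qquad M=R[y]/W_\g.$$
By Lemma \ref{derived}, $M=S_{(1)}$ is definable and $V=S/M$. For $v\in V$, the bracket induces the operator $T_v=v\der_y$ on $M$. So, a first-order statement about $V$, $M$ and the operators $T_v$ is a first-order statement about $S$. All the formulas below are the same for $S$ and $S'$. We have
\begin{equation}\label{Tprod}
T_{v_1}\cdots T_{v_s}=v_1\cdots v_s\,\der_y^s.
\end{equation}
If $0\neq u\in R$ and $s\geq1$ then $u\der_y^s$ is nonzero on $M$: apply it to $y^{s+1}$ and use the inclusion $W_\g\subseteq R$.

{\em Step 1: Multiplication and scalars are definable.}

The operator $T_v$ is surjective iff $v\in K^*$. Indeed, if $y\in vR[y]+W_\g$ then the coefficient of $y$ gives $1\in vR$, and the converse is clear. The automorphisms
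$$v\der_i+f(y)\der_{i+1}\mapsto c^{-1}v\der_i+f(cy)\der_{i+1},\qquad c\in K^*,$$
of $S$ act transitively on $K^*\subseteq V$. So, a formula holds for the parameter $1\in V$ iff it holds for every $v$ such that $T_v$ is surjective. We may therefore use $1$ as a constant.

By (\ref{Tprod}), for $p,q,r\in V$ we have $pq=r$ iff $T_pT_q=T_rT_1$. In particular, the field $K\subseteq V$ is definable. Its action on $M$ is definable too, since $T_1$ is surjective and $c\,T_1(a)=T_c(a)$ for $c\in K$ and $a\in M$. A Lie ring isomorphism $S\to S'$ can be adjusted by an automorphism so that it sends $1\in V$ to $1\in V'$. It then induces a field isomorphism $K\to K'$, which proves the second statement.

We shall also need the following remark. For each $r$, the property ``$U$ is a ring that has a maximal ideal generated by $r$ elements'' of a definable set $U\subseteq V$ is first-order. By Krull's height theorem, it holds for $U=P_l$ iff $r\geq l$. Thus the transcendence degree of a definable subalgebra $P_l\subseteq V$ can be expressed by a formula.

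{\em Step 2: $\nu=\nu'$, and hence $k=k'$.}

Let $0\neq q\in V$. By Lemma \ref{colon}.(1), $(V:q)$ is a member of $\CC_\nu$, and it contains $1$. Every nonzero member $W_\delta$ occurs in this way, since $x^{\nu-\delta}\in V$ for $0\neq\delta\preceq\nu$. All the members lie in $V$, and so
$$(V:q)=\{p\in V\,|\,T_pT_q=T_rT_1\mbox{ for some }r\in V\}.$$
Hence the nonzero members of the finite chain $\CC_\nu$ form a definable family. By Step 1, the data of Lemma \ref{colon}.(3) are expressed by sentences. Therefore, $\nu=\nu'$.

{\em Step 3: $\g=\g'$.}

Fix an integer $s>\max\{|\g|,|\g'|\}$, and let $V^{\times s}$ be the Cartesian power. For $a=f+W_\g\in M$, put
$$A_a:=\{(v_1,\ldots,v_s)\in V^{\times s}\,|\,T_{v_1}\cdots T_{v_s}(a)=0\}.$$
By (\ref{Tprod}), the condition says that $v_1\cdots v_s\in(W_\g:\der_y^sf)$. The polynomial $\der_y^sf$ runs through all of $R[y]$. By Lemma \ref{colon}.(1), the definable family $\{A_a\}$ consists of $V^{\times s}$ and the sets
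$$A(\delta):=\{(v_1,\ldots,v_s)\in V^{\times s}\,|\,v_1\cdots v_s\in W_\delta\},\qquad\delta\preceq\g.$$
Since $1,x_1,\ldots,x_k\in V$, each monomial $x^\delta$ with $\delta\preceq\g$ is a product of $s$ elements of $V$. It lies in $W_\mu$ iff $\mu>\delta$. It follows that the sets $A(\delta)$ are proper subsets of $V^{\times s}$, and that $W_\delta\mapsto A(\delta)$ is an isomorphism of chains.

Put $U(\delta):=\{v\in V\,|\,(v,1,\ldots,1)\in A(\delta)\}=V\cap W_\delta$. By Lemma \ref{colon}.(2) and (\ref{inV}), $W_\delta$ is a subalgebra iff
$$1\in U(\delta)\quad\mbox{and}\quad(v,\ldots,v)\in A(\delta)\mbox{ for all }v\in U(\delta).$$
In that case $W_\delta=P_{l-1}$ with $l\leq k$, and so $U(\delta)=W_\delta$, by (\ref{inV}). Thus the data of Lemma \ref{colon}.(3) for $\CC_\g$ are expressed by sentences, and $\g=\g'$.

{\em Step 4: $i=i'$.}

For $v_1,\ldots,v_k\in V$, let $\overline{R}=R/(v_1,\ldots,v_k)$, and let $\overline{W}$ be the image of $W_\g$ in $\overline{R}$. Then
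$$\overline{M}:=M\Big/\sum_{t=1}^kT_{v_t}(M)=\overline{R}[y]/\overline{W}.$$
The kernel of $T_1$ on $\overline{M}$ is $(\overline{R}+\overline{W}y)/\overline{W}$, and its dimension is $\dim_K\overline{R}$. By Step 1, the statement ``this kernel is one-dimensional for some $v_1,\ldots,v_k\in V$'' is first-order. If $i=k+1$, it is true: take $v_t=x_t$. If $i=k+2$, it is false, because $\overline{R}=(P_k/(v_1,\ldots,v_k))[x_{k+1}]$ is either zero or infinite dimensional. $\Box$

\medskip

{\bf Proof of Theorem \ref{main}}. 1. Let $S=S(i,j;\nu,\g)$ and $S'=S(i',j';\nu',\g')$. By Lemma \ref{derived}, they have the same derived length $d$. The case $d=2$ is Proposition \ref{meta}. Let $d\geq3$. Then
$$S_{(d-2)}=S(j-1,j;e_{j-1},\g),\qquad S/S_{(2)}=S(i,i+1;\nu,0).$$
These two metabelian sections are elementarily equivalent to their counterparts for $S'$. Since $k(e_{j-1})=j-2$, the first has type $(j-1,j;e_{j-1},(\g_1,\ldots,\g_{j-2}))$. By Proposition \ref{meta}, $j=j'$ and $\g_l=\g_l'$ for $l\leq j-2$. Hence $i=j-d+1=i'$. Applying the proposition to the second section gives $\nu=\nu'$.

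2. Combine statement 1 with Lemma \ref{normal}.

3. A Lie ring isomorphism gives the same type, by statement 1. It gives $K\simeq K'$ by Proposition \ref{meta} applied to $S/S_{(2)}$ and $S'/S'_{(2)}$. The converse follows from Lemma \ref{normal}, since the monomial bases have integer structure constants. $\Box$

\section{The factor algebras of $\ggu_n$ are determined by their finite dimensional subalgebras}

In this section, embeddings between factor algebras of the same derived length are studied. All embeddings are $K$-linear. Step 1 of the proof adapts the normalization used in \cite{B3}.

\begin{theorem}\label{rigid}
Let $n\geq2$ and $\alpha,\beta\in\N^{n-2}$.
\begin{enumerate}
\item If every finite dimensional subalgebra of $L_n(\alpha)$ embeds into $L_n(\beta)$ then $\alpha=\beta$.
\item Every monomorphism $L_n(\alpha)\to L_n(\beta)$ is an isomorphism.
\end{enumerate}
\end{theorem}

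{\it Proof}. Put $\CG=L_n(\alpha)$ and $\CG'=L_n(\beta)$. Let $\CG_l=\CG_{(l-1)}$ and $\CG'_l=\CG'_{(l-1)}$ be the sums of the layers with numbers $\geq l$. Let $X\subset\CG$ consist of the elements
$$\der_l\ \mbox{ and }\ x_l\der_{l+1}\quad(1\leq l<n),\qquad x_{n-1}^2\der_n,\qquad x^\alpha\der_{n-1},\qquad x^\beta\der_{n-1}.$$
By Theorem \ref{known}.(2), there is a finite dimensional subalgebra $\CF$ of $\CG$ such that $X\cap\CG_l\subseteq\CF_{(l-1)}$ for all $l$. Let $\varphi$ be an embedding of $\CF$, or of $\CG$, into $\CG'$. Then $\varphi(X\cap\CG_l)\subseteq\CG'_l$ for all $l$.

{\em Step 1: After composing $\varphi$ with an automorphism of $\CG'$, we have $\varphi(\der_l)\in\der_l+\CG'_n$ for all $l<n$.}

Suppose that $\varphi(\der_l)\in\CG'_{l+1}$ for some $l<n$. The relations $\der_{t+1}=[\der_t,x_t\der_{t+1}]$ then give $\varphi(\der_t)\in\CG'_{t+1}$ for $t=l,\ldots,n-1$. Since $\CG'_n$ is abelian, $\varphi$ kills $[\der_{n-1},x_{n-1}^2\der_n]=2x_{n-1}\der_n\neq0$, a contradiction.

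So, the images $D_1,\ldots,D_{n-1}$ of the elements $\varphi(\der_l)$ in $\CG'/\CG'_n=\ggu_{n-1}$ are commuting derivations of the form
$$D_l=c_l\der_l+(\mbox{terms of later layers}),\qquad 0\neq c_l\in P_{l-1}.$$
For $t<l$, the coefficient of $\der_l$ in $[D_t,D_l]=0$ is $D_t(c_l)$. Taking $t=l-1,\ldots,1$ in turn, we get $c_l\in K^*$.

We construct elements $y_l=c_l^{-1}x_l+p_l$, $p_l\in P_{l-1}$, with $D_l(y_l)=1$ and $D_t(y_l)=0$ for $t\neq l$. Only the conditions with $t<l$ are not automatic. Suppose that $y_1,\ldots,y_{l-1}$ have been found. They generate $P_{l-1}$, and $D_t=\der/\der y_t$ on $P_{l-1}$ for $t<l$. The polynomials $b_t=D_t(c_l^{-1}x_l)\in P_{l-1}$ satisfy $D_r(b_t)=D_t(b_r)$ for $r,t<l$. By the polynomial Poincar\'e lemma, there is $p_l\in P_{l-1}$ with $D_t(p_l)=-b_t$ for all $t<l$, as needed.

The triangular automorphism $\sigma:y_l\mapsto x_l$ of $P_{n-1}$ normalizes $\ggu_{n-1}$. It preserves leading monomials, so $\sigma(W_\beta)=W_\beta$. The required automorphism of $\CG'$ is $D+q\der_n\mapsto\sigma D\sigma^{-1}+\sigma(q)\der_n$.

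{\em Step 2: $\alpha=\beta$.}

Suppose that $\alpha\neq\beta$, and put $\mu=\min\{\alpha,\beta\}$ and $\rho=\max\{\alpha,\beta\}$. For $\delta\in\{\mu,\rho\}$, write $\varphi(x^\delta\der_{n-1})\in g_\delta\der_{n-1}+\CG'_n$ with $g_\delta\in P_{n-2}$. Apply $\varphi$ to the relations
$$\ad(\der_t)^{\delta_t+1}(x^\delta\der_{n-1})=0\quad(t\leq n-2),\qquad \prod_{t=1}^{n-2}\frac{\ad(\der_t)^{\delta_t}}{\delta_t!}\,(x^\delta\der_{n-1})=\der_{n-1}.$$
By Step 1, they show that $g_\delta-x^\delta$ is a linear combination of proper divisors of $x^\delta$. So, $x^\delta$ is the leading monomial of $g_\delta$.

Write $\varphi(x_{n-1}\der_n)=(f+W_\beta)\der_n$, and put $h=\der_{n-1}(f)$. For $t\leq n-2$, the relation $[\der_t,x_{n-1}\der_n]=0$ gives $\der_t(f)\in W_\beta\subseteq P_{n-2}$, hence $\der_t(h)=0$. The relation $\ad(x^\rho\der_{n-1})^2(x_{n-1}\der_n)=0$ gives $g_\rho^2\,\der_{n-1}(h)\in W_\beta$. As $\rho\geq\beta$, this forces $\der_{n-1}(h)=0$. Thus $h\in K$, and
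$$\varphi(x^\delta\der_n)=\varphi([x^\delta\der_{n-1},x_{n-1}\der_n])=(hg_\delta+W_\beta)\der_n\quad\mbox{for }\delta\in\{\mu,\rho\}.$$
Since $\rho\geq\alpha$, the element $x^\rho\der_n$ is nonzero in $\CG$, and so $h\neq0$. For $\delta=\mu$, the injectivity of $\varphi$ now says that $\mu<\alpha$ iff $\mu<\beta$. But exactly one of these inequalities holds. This contradiction proves statement 1.

{\em Step 3: If $\varphi$ is defined on $\CG$ then it is surjective.}

For $l<n$, $\varphi$ induces a map $\CG_l/\CG_{l+1}\to\CG'_l/\CG'_{l+1}$, that is, a linear endomorphism of $P_{l-1}$. By Step 1, it fixes $1$ and commutes with $\der_1,\ldots,\der_{l-1}$. As in Step 2, it changes each monomial by a linear combination of its proper divisors, and so it is surjective. Therefore, $\CG'=\varphi(\CG)+\CG'_n$.

Since $\CG'_n$ is abelian, it follows that $\varphi(\CG_n)$ is a nonzero ideal of $\CG'$ contained in $\CG'_n$. By Theorem \ref{known}.(1), it is $(W_\g/W_\beta)\der_n$ for some $\g$ with $\beta<\g\leq e_n$. The map $\ad(\der_{n-1})$ is surjective on $\CG_n$, hence on $\varphi(\CG_n)$, by Step 1. If $\g<e_n$ then $\der_{n-1}$ is nilpotent on $W_\g$, which is impossible. So, $\varphi(\CG_n)=\CG'_n$, and statement 2 follows. $\Box$

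\begin{corollary}
Two factor algebras $\ggu_n/I$ and $\ggu_m/J$ are isomorphic iff they have the same finite dimensional subalgebras up to isomorphism.
\end{corollary}

{\it Proof}. By Theorem \ref{known}.(2), the finite dimensional subalgebras determine the derived length. The only abelian factor algebras are $0$ and $K$. For the others, apply Lemma \ref{normal} and Theorem \ref{rigid}.(1). $\Box$

\section{The least rank of a section and embeddings into $\ggu_m$}

In this section, the least rank of a faithful realization of a section by derivations is found (Theorem \ref{rank}), and the embedding criterion is deduced (Corollary \ref{emb}).

Let $A$ be a commutative $K$-domain with field of fractions $F$. The {\em rank} of a Lie subalgebra $\CG\subseteq\Der_K(A)$ is $\dim_F(F\CG)$. For $S=S(i,j;\nu,\g)$, put
$$\Lambda(S):=\{(l,\delta)\,|\,i\leq l<j,\ \delta\in\N^{l-1},\ \delta\preceq\g,\ \mbox{and }\delta<\nu\mbox{ if }l=i\},\qquad N(S):=1+|\Lambda(S)|.$$
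So, $\Lambda(S)$ lists the basis elements $x^\delta\der_l$ of $S$ outside the last layer such that $x^\delta$ divides $x^\g$.

\begin{theorem}\label{rank}
Let $S=S(i,j;\nu,\g)$.
\begin{enumerate}
\item There is a finite dimensional subalgebra $\CF$ of $S$ such that every Lie algebra of derivations of a commutative $K$-domain which is isomorphic to $\CF$ has rank at least $N(S)$.
\item For some $m$, the algebra $S$ is isomorphic to a subalgebra of $\ggu_m\subseteq\Der_K(P_m)$ of rank $N(S)$. If $i=1$ then one can take $m=N(S)$.
\end{enumerate}
\end{theorem}

The lower bound uses the alternating form $f([\cdot,\cdot])$ familiar from Kirillov's orbit method. The embedding is a variant of the classical prolongation of vector fields to jets, in the form of Weil's near points.

\medskip

{\it Proof}. 1. To $(l,\delta)\in\Lambda(S)$ attach the vector $\tau=e_l-\delta\in\Z^\infty$. These vectors are distinct, since $l$ is the last nonzero position of $\tau$. Consider the elements
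$$u_\tau=x^\delta\der_l,\qquad v_\tau=x^{\g+\tau}\der_j,\qquad z=x^\g\der_j$$
of $S$. The element $z$ is nonzero and central. By (\ref{br}), $[u_\tau,v_{\tau'}]=(\g+\tau')_l\,x^{\g+\tau'-\tau}\der_j$. Hence, in $S$,
\begin{equation}\label{tri}
[u_\tau,v_\tau]=(\g_l+1)z,\qquad [u_\tau,v_{\tau'}]=0\ \mbox{ for }\tau'<\tau,\qquad [v_\tau,v_{\tau'}]=0\ \mbox{ for all }\tau,\tau'.
\end{equation}
Let $\CF$ be generated by all $u_\tau$ and $v_\tau$. It contains $z$, and it is finite dimensional by Theorem \ref{known}.(2).

Suppose that $\CF$ is realized in $\Der_K(A)$ with rank $r$. Give $F\otimes_K\CF$ the $F$-bilinear bracket, and let $\pi:F\otimes_K\CF\to\Der_K(F)$ be the natural $F$-linear map. For $a=\sum a_t\otimes D_t$ and $b=\sum b_t\otimes D_t$,
$$[\pi(a),\pi(b)]=\pi([a,b])+\sum_t\big(\pi(a)(b_t)-\pi(b)(a_t)\big)D_t.$$
So, $H=\ker(\pi)$ is a subalgebra. It has codimension $r$, and $z\notin H$. Choose an $F$-linear form $f$ with $f(H)=0$ and $f(z)=1$. The subspace $H+Fz$ has codimension $r-1$ and is totally isotropic for the form $B(a,b)=f([a,b])$.

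By (\ref{tri}), the Gram matrix of $B$ on the elements $u_\tau,v_\tau$ is
$$\begin{pmatrix}*&C\\-C^{T}&0\end{pmatrix},$$
where $C$ is triangular with nonzero diagonal. So, these elements span a nondegenerate subspace $E$ of dimension $2(N(S)-1)$. The totally isotropic subspace $E\cap(H+Fz)$ has codimension at least $N(S)-1$ in $E$. This codimension is at most $r-1$, and so $r\geq N(S)$.

2. First, let $i=1$, so that $S=\ggu_j/W_\g\der_j$. Let $Q$ be the polynomial algebra in the variables $y_{l,\delta}$, $(l,\delta)\in\Lambda(S)$. Define the algebra homomorphism
$$\theta:P_{j-1}\to Q[\varepsilon_1,\ldots,\varepsilon_{j-1}]/(\varepsilon_1^{\g_1+1},\ldots,\varepsilon_{j-1}^{\g_{j-1}+1}),\qquad x_l\mapsto\varepsilon_l+\sum_{\delta\in\N^{l-1},\ \delta\preceq\g}y_{l,\delta}\,\varepsilon^\delta.$$
Write $\theta(p)=\sum_{\delta\preceq\g}\theta_\delta(p)\varepsilon^\delta$ with $\theta_\delta(p)\in Q$. Before truncation, the image of $x_l$ has leading term $\varepsilon_l$ as a polynomial over $Q$. So, the image of $x^\mu$ has leading term $\varepsilon^\mu$. Therefore,
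\begin{equation}\label{lead}
\theta_\delta(W_\delta)=0\quad\mbox{and}\quad\theta_\delta(x^\delta)=1\quad\mbox{for all }\delta\preceq\g.
\end{equation}
If $p\in P_{l-1}$ then $\theta_\delta(p)=0$ unless $\delta\in\N^{l-1}$, and $\theta_\delta(p)$ involves only the variables $y_{t,\mu}$ with $t<l$.

For $D=\sum_lp_l\der_l\in\ggu_{j-1}$, put
$$\widetilde{D}:=\sum_{(l,\delta)\in\Lambda(S)}\theta_\delta(p_l)\frac{\der}{\der y_{l,\delta}}.$$
Let derivations of $Q$ act on the target of $\theta$ coefficientwise. Evaluation at the generators $x_l$ shows that $\widetilde{D}$ is the unique derivation of $Q$ with $\widetilde{D}\theta=\theta D$. By uniqueness, $D\mapsto\widetilde{D}$ is a Lie homomorphism. Moreover, $\widetilde{D}\theta_\g=\theta_\g D$. Hence, for a new variable $w$,
$$\Phi:\ggu_j\to\Der_K(Q[w]),\qquad D+q\der_j\mapsto\widetilde{D}+\theta_\g(q)\frac{\der}{\der w},$$
is a Lie homomorphism. List the variables $y_{l,\delta}$ by increasing $l$, and put $w$ last. Then $\Phi$ takes values in $\ggu_{N(S)}$. By (\ref{lead}), its kernel contains $W_\g\der_j$ but not $x^\g\der_j$. By Theorem \ref{known}.(1), the kernel is $W_\g\der_j$. So, $S$ embeds into $\ggu_{N(S)}$.

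In general, $S$ is a subalgebra of $S(1,j;e_1,\g)$, and we restrict the embedding just constructed. For $l<j$, the image of $p\der_l$ involves only the derivatives $\der/\der y_{l,\delta}$. If $l=i$ and $p\in W_\nu$ then, by (\ref{lead}), only those with $\delta<\nu$ occur. So, the image of $S$ has rank at most $1+|\Lambda(S)|$. Equality follows from statement 1. $\Box$

\medskip

For the factor algebras, the definition of $N$ gives
\begin{equation}\label{NL}
N(L_n(\alpha))=2+\sum_{l=1}^{n-2}(\alpha_1+1)\cdots(\alpha_l+1).
\end{equation}

\begin{corollary}\label{emb}
Let $L=L_n(\alpha)$ and $L'=L_m(\beta)$.
\begin{enumerate}
\item Let $A$ be one of the algebras $P_m$, $K(x_1,\ldots,x_m)$ and $K[[x_1,\ldots,x_m]]$. Then $L$ embeds into $\ggu_m$ iff $L$ embeds into $\Der_K(A)$ iff $m\geq N(L)$.
\item Let $n\geq m$. Then $L$ embeds into $L'$ iff $n=m$ and $\alpha=\beta$.
\item If $N(L)<m$ then $L$ embeds into $L'$. If $L$ embeds into $L'$ then $N(L)\leq N(L')$. In particular, only finitely many of the algebras $L_n(\alpha)$ embed into a given $L'$.
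\end{enumerate}
\end{corollary}

{\it Proof}. 1. Since $\ggu_m\subseteq\Der_K(A)=\bigoplus_{l=1}^mA\der_l$, this follows from Theorem \ref{rank}.

2. Compare the derived lengths and use Theorem \ref{rigid}.

3. We have $\ggu_{m-1}\subseteq L'$, and $L'$ embeds into $\ggu_{N(L')}$. Now apply statement 1. By (\ref{NL}), a bound on $N(L)$ bounds both $n$ and $\alpha$. $\Box$

\medskip

{\it Examples}. The factor algebra of $\ggu_3$ by its $s$-dimensional ideal has derived length 3 but needs exactly $s+3$ variables. For $n\geq3$, the algebra $\ggu_n/K\der_n$ needs exactly $2n-2$ variables. The embedding $\ggu_3/K\der_3\to\ggu_4$ is
$$\der_1\mapsto\der_1,\qquad p\der_2\mapsto p\der_2+\der_1(p)\der_3,\qquad q\der_3\mapsto(\der_1(q)+x_3\der_2(q))\der_4.$$

\section{The sections of the Lie algebras $\ggu_\infty$ and $\hggu_\infty$}

In this section, the classification of sections is completed for the two algebras in infinitely many variables. For $i\geq1$ and $0<\nu\leq e_i$, put
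$$I(i,\nu):=W_\nu\der_i\oplus\bigoplus_{l>i}P_{l-1}\der_l,\qquad \widehat{I}(i,\nu):=W_\nu\der_i\oplus\prod_{l>i}P_{l-1}\der_l.$$
The spaces $I(i,\nu)$ are all the nonzero ideals of $\ggu_\infty$ (Theorem 6.2, \cite{B1}). The spaces $\widehat{I}(i,\nu)$ are all the nonzero ideals of $\hggu_\infty$ that are closed in the product of the discrete topologies (Theorem 7.2, \cite{B1}). Statement 1 below removes the closedness hypothesis.

\begin{theorem}\label{inf}
\begin{enumerate}
\item Every nonzero ideal of $\hggu_\infty$ is one of the ideals $\widehat{I}(i,\nu)$.
\item A section $I/J$ of $\ggu_\infty$ or $\hggu_\infty$ with $J\neq0$ is a section of some $\ggu_n$.
\item No two distinct algebras in the list of all $I(i,\nu)$ and $\widehat{I}(i,\nu)$ are elementarily equivalent. None of them is elementarily equivalent to a section of any $\ggu_n$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. Let $I$ be an ideal and $a=\sum_{l\geq t}a_l\der_l\in I$ with $a_t\neq0$. The maps $\ad(\der_r)$ differentiate the coefficients of $a$. So, we may assume that $a_t=1$.

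For $l>t$, the element $a$ acts on $P_{l-1}$ as a locally nilpotent derivation (Theorem \ref{known}.(3)), and $a(x_t)=1$. This action is surjective, since
$$a\Big(\sum_{s\geq0}(-1)^s\frac{x_t^{s+1}}{(s+1)!}\,a^s(f)\Big)=f\quad\mbox{for all }f\in P_{l-1}.$$
For $q=\sum_{l>t}q_l\der_l$, the coefficient of $\der_l$ in $[a,q]$ is zero if $l\leq t$. If $l>t$, it is
$$a(q_l)-\sum_{t<r<l}q_r\der_r(a_l).$$
Choosing $q_{t+1},q_{t+2},\ldots$ in turn, we can give these coefficients arbitrary values. Hence $I$ contains $\prod_{l>t}P_{l-1}\der_l$. So, $I$ is the preimage of an ideal under the projection $\hggu_\infty\to\ggu_{t+1}$, and Theorem \ref{known}.(1) applies.

2. By the lists of ideals, $J$ contains the kernel of the projection onto some $\ggu_n$.

3. Let $\CG$ be $I(i,\nu)$ or $\widehat{I}(i,\nu)$. The map $\ad(\der_l)$ is surjective on the sum, and on the product, of the layers after the $l$'th. As in Lemma \ref{derived}, $\CG_{(t)}$ consists of the elements supported on the layers $l\geq i+t$, and it is defined by the same formula as there. So, $\CG$ is not solvable, and it is not elementarily equivalent to a solvable algebra. Furthermore, $\CG/\CG_{(3)}=S(i,i+2;\nu,0)$. By Theorem \ref{main}, the first-order theory of $\CG$ determines $i$ and $\nu$.

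It remains to separate $I(i,\nu)$ from $\widehat{I}(i,\nu)$. Any two elements of $I(i,\nu)$ have a nonzero common centralizer, as they commute with $\der_l$ for large $l$. We show that this sentence fails in $\widehat{I}(i,\nu)$ for the elements
$$\der_i\quad\mbox{and}\quad b=\sum_{l\geq i+2}x_i^lx_{l-1}\der_l.$$
Let $c=\sum_{l\geq i}c_l\der_l$ commute with both. Then no $c_l$ involves $x_i$. For $l\geq i+2$, the coefficient of $\der_l$ in $[c,b]$ is
$$x_i^lc_{l-1}+l\,x_i^{l-1}x_{l-1}c_i-\sum_{i+2\leq r<l}x_i^rx_{r-1}\der_r(c_l)=0.$$
The coefficient of $x_i^l$ gives $c_{l-1}=0$ for all $l\geq i+2$. The equation for $l=i+2$ then gives $c_i=0$. So, $c=0$. $\Box$

\small{
}

\end{document}
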